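\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\ud}{\bar d}
\newcommand{\ld}{\underline d}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
\uppercase{\bf On Happy Numbers in Large Bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
A positive integer is happy in base $b$ if repeatedly summing the squares of its base-$b$ digits leads to $1$. We find bounds on the density of happy numbers that hold in every large base and are essentially best possible: the upper density is at least $cb^{-2}$, and the lower density is at least $\exp(-b^{17b^2})$. In almost every prime base, and almost every base divisible by $64$, the upper density is $b^{-2+o(1)}$ while the lower density is at most $e^{-b}$. At the opposite extreme, it is conjectured that $2$ and $4$ are the only bases in which every number is happy. We prove that there are at most $X\exp(-(\log X)^{1/2-o(1)})$ such bases up to $X$, and that the same bound holds for the exceptions to a conjecture of Hasse and Prichett. The proof shows that almost every base has a cycle of length two, which answers a question of Lorenzini, Melistas, Suresh, Suwama and Wang.

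\section{Introduction}

Replace a positive integer by the sum of the squares of its digits, and repeat. In base $10$, some starting values reach $1$ and the rest fall into a cycle of length eight. Other bases behave very differently. In bases $2$ and $4$ every starting value reaches $1$, while in base $48$ the only ones below $9216$ that do so are $1$, $48$ and $2304$. This paper is about the dependence on the base.

\begin{definition}
Let $b\ge2$. If $n=\sum a_ib^i$ with $0\le a_i<b$, put $H(n)=\sum a_i^2$. We call $n$ happy in base $b$ if some iterate of $H$ sends it to $1$. We write $\ud(b)$ and $\ld(b)$ for the upper and lower densities of the happy numbers. The base is called happy if every positive integer is happy in it.
\end{definition}

Guy \cite[Problem E34]{Guy} asks what can be proved about the density of happy numbers, and what happens in other bases. Hargreaves and Siksek \cite{HS} determined the density for a handful of bases and exponents. Gilmer \cite{Gil} showed that one long interval of high or low density gives a bound for $\ud(b)$ or $\ld(b)$, and with a computer search he deduced $\ld(10)<0.1138$ and $\ud(10)>0.18577$. He also reports bounds announced by Moews, among them $\ld(10)>0.002937$ and $\ud(10)<0.38$. Each of these results concerns a single base. Our first theorem says what can be proved for all large bases at once.

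\begin{theorem}\label{thm:universal}
There is an absolute constant $c>0$ such that, for every sufficiently large $b$,
\[\ud(b)\ge cb^{-2},\qquad \ld(b)\ge\exp\big(-b^{17b^2}\big).\]
If $b=3\cdot2^k$ and $k$ is large, then
\[\ud(b)\le b^{-2+o(1)},\qquad \ld(b)\le\exp\big(-b^{b^2/7}\big).\]
\end{theorem}

Here and in the next theorem, $o(1)$ stands for $O(1/\log\log b)$. The bases $3\cdot 2^k$ are special, but an enormous ratio between the two densities is common.

\begin{theorem}\label{thm:typical}
{\rm(a)} All but $O\big(X(\log\log X/\log X)^{1/2}\big)$ multiples $b\le X$ of $4$ satisfy $\ud(b)=b^{-2+o(1)}$, and also satisfy $\ld(b)\le\exp(-b^{2^\nu-7})$ whenever $\nu\ge3$ and $4^\nu\mid b$.

{\rm(b)} Fix $A>0$. All but $o(X/\log X)$ primes $b\le X$ satisfy $\ud(b)=b^{-2+o(1)}$ and $\ld(b)\le\exp(-b^A)$.
\end{theorem}

We then turn to the other extreme. A folklore conjecture, checked for $b<5\cdot10^8$, says that the only happy bases are $2$ and $4$; see \cite{LMSSW}. These are the bases in which $H$ has only one cycle of positive integers. Hasse and Prichett \cite{HP} conjectured that the bases with exactly two cycles are $6,10,16,20,26,40$. Lorenzini, Melistas, Suresh, Suwama and Wang \cite{LMSSW} added $8626$ and $481360$ to this list, and asked whether each number of cycles occurs in only finitely many bases. Subramanian's count of fixed points \cite{Sub} shows that $b^2+1$ is prime if there are at most two cycles, so a sieve bounds the number of such $b\le X$ by $O(X/\log X)$. We know of no better bound in the literature. It is also proved in \cite{LMSSW} that the bases with a cycle of length two have lower density at least $0.5763$, and the authors ask whether the density is $1$. It is, and the exceptional set is very small.

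\begin{theorem}\label{thm:cycles}
Let $\Lambda=(\log X)^{1/2}(\log\log X)^{-3/2}$. There is an absolute constant $c>0$ such that all but $O(Xe^{-c\Lambda})$ bases $b\le X$ have at least $c\Lambda$ cycles of length two. In particular, for each fixed $i$, the number of bases $b\le X$ with at most $i$ cycles is $O_i(Xe^{-c\Lambda})$.
\end{theorem}

This is an analogue of Vaughan's bound \cite{Vau} for the exceptions to the Erd\H os--Straus conjecture. We do not prove the finiteness conjectures themselves, and we do not determine $\ud(b)$ for almost all $b$. None of our proofs uses a computer.

\section{Preliminaries}

Intervals are intervals of integers, and $S$ is the set of happy numbers in base $b$. We have $H(0)=0$ and $0\notin S$, so $n\in S$ if and only if $H(n)\in S$, for every $n\ge0$. Implied constants are absolute, except that they may depend on an exponent $\varepsilon>0$. ``Large'' means larger than an absolute constant. We write $\ell\,\|\,n$ if $\ell\mid n$ and $\ell^2\nmid n$.

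\subsection{Blocks}

Let $Y_m$ be uniform on $[0,b^m)$. Then $H(Y_m)$ is a sum of $m$ independent copies of the square of a random digit. The mean $\mu$ and standard deviation $\sigma$ of one copy satisfy $b^2/4\le\mu\le b^2/3$ and $\sigma\le b^2$ for $b\ge6$. Put
\[p(m,k)=\Prob\big(k+H(Y_m)\in S\big).\]
We call $[jb^m,(j+1)b^m)$ the \emph{$m$-block of index $j$}. The density of $S$ in it is $p(m,H(j))$.

Let $\Delta$ be the largest number of representations of an integer as $x^2+y^2$ with $0\le x,y<b$. The divisor bound gives $\Delta\le b^{O(1/\log\log b)}$. We shall also use the inequality
\begin{equation}\label{eq:trap}
H(jb^2+yb+x)=j^2+y^2+x^2<2b^2\qquad(0\le x,y<b,\ \ 0\le j\le\sqrt b).
\end{equation}

\subsection{Gilmer's Theorem}

The following is \cite[Theorem 4.1]{Gil}, in the cases that we need.

\begin{theorem}[Gilmer]
Let $Z$ be $S$ or its complement in the positive integers. Let $n$ be a multiple of $4$ such that
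\[4(1+3\mu+\sqrt2\sigma b^{5n/8})\le b^{n-1},\qquad \sqrt{3\mu b}\,\sigma\le b^{3n/8},\]
\[4\mu(3\mu+1+b^{3n/4}+2\sigma\mu^{-1/2}b^{5n/8})\le b^{n-1}.\]
If $Z$ has density $d$ in an interval of $b^{3n/4}$ integers inside $[b^{n-1},b^n)$, then the upper density of $Z$ is at least
\[d\exp\Big(-\frac2{b^{n/4}-1}-\frac{4\sigma}{\sqrt\mu\,(b^{n/8}-1)}\Big).\]
\end{theorem}

For large $b$ the three inequalities hold for all $n\ge16$. Since $[b^{n-1},b^n)$ splits into intervals of length $b^{3n/4}$, we obtain, for large $b$ and every multiple $n\ge16$ of $4$,
\begin{equation}\label{eq:lift}
\text{upper density of }Z\ \ge\ \big(1-O(b^{1-n/8})\big)\cdot\big(\text{density of $Z$ in }[b^{n-1},b^n)\big).
\end{equation}

\subsection{Overview of the Proofs}

Section \ref{sec:bounds} reduces both densities to a finite range of blocks, uniformly in $b$. Section \ref{sec:gaps} finds bases in which all the small happy numbers can be listed. The list is followed by a long gap, and passing twice to preimages under $H$ turns this gap into an interval of minute density.

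Section \ref{sec:cycles} attaches to suitable integer points of a quadratic cone a residue class of bases having a cycle of length two. The densities of the classes with modulus up to $Q$ sum to about a constant times $\log Q$. Section \ref{sec:main} shows that these classes behave almost like independent events. We can follow $K$ of them at once in $[1,X]$ only while $Q^K<X$, and we need $K$ to be about $\log Q$. This is the source of the exponent $1/2$.

\section{Bounds for Every Base}\label{sec:bounds}

Gilmer's theorem passes from small numbers to large ones. We also need to go the other way. The bounds announced by Moews go in this direction for base $10$, and we claim no novelty for the idea of such a reduction. What matters here is its uniformity in $b$.

Let $p^-(m)$ and $p^+(m)$ be the minimum and maximum of $p(m,k)$ over $0\le k\le5mb^2$.

\begin{lemma}\label{lem:descent}
If $b\ge6$ and $m_0\ge5$, then
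\[(1-4b^{-4})\min_{m_0\le m<b^{4m_0}}p^-(m)\ \le\ \ld(b)\ \le\ \ud(b)\ \le\ \max_{m_0\le m<b^{4m_0}}p^+(m)+4b^{-4}.\]
\end{lemma}

\begin{proof}
Let $m\ge b^{4m_0}$ and $0\le k\le5mb^2$, and put $f(n)=\Prob(k+H(Y_m)=n)$. Condition on the set of positions where $Y_m$ has digit $0$ or $1$, and on all the other digits. If there are $N$ such positions, then $H(Y_m)$ is a constant plus a binomial variable with parameters $N$ and $1/2$. That distribution is unimodal with maximum at most $(N+1)^{-1/2}$. Also $N$ is binomial with parameters $m$ and $2/b$, so $\E[(N+1)^{-1}]\le b/m$. Hence
\[\sum_{n\in\Z}|f(n+1)-f(n)|\le2\,\E\big[(N+1)^{-1/2}\big]\le2\sqrt{b/m}.\]
Put $l=\lfloor\frac14\log_bm\rfloor\ge m_0$, and replace $f$ on each $l$-block by its minimum on that block. The mass lost is at most $2b^l\sqrt{b/m}\le2m^{-1/5}$. The support of $f$ lies in $[0,6mb^2]$, and $6mb^2<b^{4l+7}$. So every block that meets it has index $j<b^{3l+7}$, and thus $H(j)\le(3l+7)b^2\le5lb^2$. Therefore
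\[(1-2m^{-1/5})\,p^-(l)\le p^-(m)\le p^+(m)\le p^+(l)+2m^{-1/5}.\]
Repeat this step until the number of digits lies in $[m_0,b^{4m_0})$. The errors at least double at each step and the last is at most $2b^{-4}$, so they sum to at most $4b^{-4}$. Thus, for all $m\ge m_0$, both $p^\pm(m)$ lie between the two outer expressions in the lemma.

Finally, given $x$, put $m=\lfloor\frac12\log_bx\rfloor$. Apart from at most $\sqrt x$ integers, $[0,x)$ is a union of $m$-blocks whose indices satisfy $H(j)\le(m+2)b^2\le 5mb^2$. Let $x\to\infty$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $M$ be the number of happy numbers below $2b^2$. For large $b$ we have $\ud(b)\le10\Delta^3Mb^{-2}$.
\end{lemma}

\begin{proof}
Let $M_j=b^2p(2,H(j))$ be the number of happy numbers in the $2$-block of index $j$. By \eqref{eq:trap}, $M_j\le\Delta M$ for $j\le24$. For every $k\ge0$,
\begin{equation}\label{eq:window}
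b^2p(2,k)\le\Delta\,|S\cap[k,k+2b^2)|\le3\Delta\max_{j\le k/b^2+2}M_j.
\end{equation}
If $j<b^{22}$ then $H(j)\le22b^2$, so \eqref{eq:window} gives $M_j\le3\Delta^2M$. Using \eqref{eq:window} again, $p(2,k)\le9\Delta^3Mb^{-2}$ for $k\le6b^{22}$. By conditioning on all but the last two digits of $Y_m$, we see that the same bound holds for $p^+(m)$ when $5\le m<b^{20}$. Apply Lemma \ref{lem:descent} with $m_0=5$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:universal}]
Both bounds come from the fact that $b^2$ is happy.

First we count $16$-digit numbers $n$ with $H(n)=b^2$. Choose the eight leading digits in $[1,b/4]$. The squares of the other eight must then sum to some $N\in[b^2/2,b^2)$. By Jacobi's formula, $N$ has $16\sum_{d\mid N}(-1)^{N+d}d^3\gg b^6$ representations as a sum of eight squares, and all the roots are less than $b$ in absolute value. So there are $\gg b^{14}$ such $n$, and \eqref{eq:lift} gives $\ud(b)\gg b^{-2}$.

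Next let $1\le j\le20b$. For large $b$ we have $1\le H(j)\le b^2$, so $b^2-H(j)$ is a sum of the squares of four digits by Lagrange's theorem. Hence, for every $t\ge4$, the $t$-block of index $j$ contains a happy number. It follows that
\begin{equation}\label{eq:meet}
S\cap\big[k,\ k+\max(2b^4,k/10)\big]\ne\emptyset\qquad\text{for all }k\ge0.
\end{equation}
Indeed, take $t=4$ if $k<20b^4$, and otherwise take $t$ with $20b^t\le k<20b^{t+1}$. Then use the index $j=\max(1,\lceil k/b^t\rceil)$.

On $[0,b^m)$ the function $H$ takes every value from $0$ to $(m-4)(b-1)^2$: use digits equal to $b-1$, and four more digits for the remainder. If $m\ge4b^2$ and $k\le5mb^2$, then
\[\max(2b^4,k/10)\le mb^2/2\le(m-4)(b-1)^2.\]
So \eqref{eq:meet} gives $p^-(m)\ge b^{-m}$. Lemma \ref{lem:descent} with $m_0=4b^2$ now yields
\[\ld(b)\ge\tfrac12\exp\big(-b^{16b^2}\log b\big)\ge\exp\big(-b^{17b^2}\big).\qedhere\]
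\end{proof}

\section{Constructing Gaps}\label{sec:gaps}

We begin by showing how strongly one early gap affects the lower density.

\begin{lemma}\label{lem:gap}
Let $b$ be large, and let $w\ge1$ and $t\ge2w+4$ be integers. If $[w(b-1)^2,t(b-1)^2]$ contains no happy number, then $\ld(b)\le\exp(-b^{t-2w-3})$.
\end{lemma}

\begin{proof}
Every number in $G=[b^t-b^{t-w},b^t)$ has $t$ digits, of which the first $w$ equal $b-1$. So $H$ maps $G$ into the given gap, and $G$ contains no happy number. Choose a multiple $m$ of $4$ such that $\mu m$ is within $2\mu$ of $b^t-b^{t-w}/2$. Then $b^{t-2}\le m\le4b^{t-2}$. If $Y_m$ is happy then $H(Y_m)\notin G$, so $|H(Y_m)-\mu m|\ge b^{t-w}/3$. By Hoeffding's inequality, this has probability at most
\[2\exp\Big(-\frac{2b^{2t-2w}}{9mb^4}\Big)\le2\exp\big(-b^{t-2w-2}/18\big).\]
The density of $S$ in $[b^{m-1},b^m)$ is at most twice as large. Applying \eqref{eq:lift} to the complement of $S$ gives
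\[\ld(b)\le4\exp\big(-b^{t-2w-2}/18\big)+O(b^{1-m/8})\le\exp(-b^{t-2w-3}).\qedhere\]
\end{proof}

To find gaps we look for bases in which the only small happy numbers are the obvious ones, namely the members of
\[U=\{1,b,b^2\}\cup\{n<b^2:\ H(n)=b\text{ or }H(n)=b^2\}.\]

\begin{definition}
Let $J$ be an integer with $2\le J\le\sqrt b$. We say that $b$ is $J$-sparse if every integer solution of $n=x^2+y^2+j^2$ with $n\in U\setminus\{1\}$ and $0\le j<J$ has $j=0$ and $n\in\{b,b^2\}$.
\end{definition}

\begin{lemma}\label{lem:sparse}
If $b$ is $J$-sparse, then $S\cap[1,Jb^2)=U$. If $b$ is also large, then $\ud(b)=b^{-2+o(1)}$, and $\ld(b)\le\exp(-b^{J-7})$ provided that $J\ge8$.
\end{lemma}

\begin{proof}
By \eqref{eq:trap}, $H$ maps $[1,Jb^2)$ into itself. Suppose $n<Jb^2$ and $H(n)\in U$. If $H(n)=1$ then $n\in\{1,b,b^2\}$. Otherwise the definition shows that $n<b^2$ and $H(n)\in\{b,b^2\}$. In both cases $n\in U$. Induction on the number of steps needed to reach $1$ proves the first statement.

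Since $|U|\le3+2\Delta$, Lemma \ref{lem:upper} gives $\ud(b)\ll\Delta^4b^{-2}$, and we have already shown $\ud(b)\gg b^{-2}$. Since $(b^2,Jb^2)$ contains no happy number, Lemma \ref{lem:gap} applies with $w=2$ and $t=J$.
\end{proof}

A \emph{witness} for an integer $n$ is a prime $\ell\equiv3\pmod4$ with $\ell\,\|\,n$. An integer that has a witness is not a sum of two squares.

\begin{lemma}\label{lem:four}
Suppose $4^\nu\mid b$ with $\nu\ge1$. Suppose also that $b$ has a witness $\ell$ such that no solution of $x^2+y^2=b^2$ with $0<x<b$ has $\ell^2\mid x$. Then $b$ is $2^\nu$-sparse.
\end{lemma}

\begin{proof}
As $b$ is not a sum of two squares, each $n\in U\setminus\{1,b,b^2\}$ has the form $x+by$ with $x^2+y^2=b^2$ and $0<x,y<b$. Here $x$ and $y$ are divisible by $\ell$ and by $4^\nu$. Thus $n\equiv x\pmod{\ell^2}$, so $\ell$ is a witness for $n$. This settles the case $j=0$. Moreover, every member of $U\setminus\{1\}$ is divisible by $4^\nu$. If $4^\nu\mid x^2+y^2+j^2$ then $2^\nu\mid j$, which excludes $0<j<2^\nu$.
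\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:universal}]
Let $b=3\cdot2^k$ with $k\ge4$. No prime $p\equiv1\pmod4$ divides $b$, so $x^2+y^2=b^2$ has no solution with $0<x<b$. By Lemma \ref{lem:four} with $\ell=3$, the base is $4$-sparse, and $U=\{1,b,b^2\}$. Lemma \ref{lem:sparse} gives the bound for $\ud(b)$.

Now let $n$ be a happy number with four digits. Then $H(n)<4b^2$, so $H(n)\in\{1,b,b^2\}$. In the first two cases the leading digit is at most $\sqrt b$. If a sum of four squares is divisible by $8$, all four are even. So in the third case, where $H(n)=9\cdot4^k$, every digit is divisible by $2^{k-1}=b/6$. Therefore $[2b^{7/2},b^4/6)$ contains no happy number. Apply Lemma \ref{lem:gap} with $t=b^2/6$ and $w=\lceil2b^{7/2}/(b-1)^2\rceil$. For large $k$ we have $t-2w-3\ge b^2/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
(a) Put $g=(\log X)^3$. We discard three sets of integers $b\le X$.
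\begin{itemize}
\item Those with no prime factor $\ell>g$, $\ell\equiv3\pmod4$. By Brun's sieve there are $O(X(\log g/\log X)^{1/2})$ of them.
\item Those divisible by $\ell^2$ for some prime $\ell>g$. There are $O(X/g)$ of them.
\item Those for which $x^2+y^2=b^2$ has a solution with $0<x<b$ and $\ell^2\mid x$, for some prime $\ell>g$. Such a $b$ is determined by $x$ and the divisor $b-y$ of $x^2$. Writing $\tau$ for the divisor function, their number is
\[\ll\sum_{\ell>g}\ \sum_{u\le X/\ell^2}\tau(u^2)\ll X(\log X)^2/g=X/\log X.\]
\end{itemize}
Lemmas \ref{lem:four} and \ref{lem:sparse} apply to every large multiple of $4$ that remains.

(b) Fix an integer $J\ge A+8$. By Lemma \ref{lem:sparse}, it is enough to show that almost all primes are $J$-sparse.

Fix an integer $a\ne0$. For a prime $\ell\nmid a$, the condition $\ell\,\|\,b-a$ holds on a proportion $1/\ell$ of the reduced classes modulo $\ell^2$. The sum of $1/\ell$ over $\ell\equiv3\pmod4$ diverges. So the prime number theorem for progressions, applied to longer and longer finite lists of such $\ell$, shows that $b-a$ has a witness $\ell>2J$ for almost all primes $b$. Take $a=j^2$ and $a=j$, for $1\le j<J$. A witness $\ell>2J$ for $b-j$ is also one for $b^2-j^2$. This deals with the elements $b$ and $b^2$ of $U$.

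The set $U\setminus\{1\}$ has further elements only when $b=r^2+s^2$. For suitable choices of $(r,s)$, they are values of the three polynomials
\[r+s(r^2+s^2),\qquad r^2-s^2+2rs(r^2+s^2),\qquad 2rs+r^4-s^4.\]
Let $f$ be one of these minus $j^2$, where $0\le j<J$. The leading form of $f$ has a simple rational linear factor, so the projective curve $f=0$ has a smooth rational point at infinity. The component through this point is defined over $\mathbb Q$, is absolutely irreducible, and has multiplicity one. By Weil's bound, $f$ has at least $\ell/2$ nonsingular zeros other than $(0,0)$ modulo every sufficiently large prime $\ell$. Each lifts to $\ell^2-\ell$ classes modulo $\ell^2$ on which $\ell\,\|\,f$. For $\ell\equiv3\pmod4$, these make up a proportion at least $1/(3\ell)$ of the invertible classes $r+is$ modulo $\ell^2$. Gaussian primes are equidistributed among the invertible classes to any fixed modulus. As before, it follows that $f(r,s)$ has a witness for all but $o(X/\log X)$ Gaussian primes $r+is$ of norm at most $X$. There are only $3J$ polynomials $f$, so the proof is complete.
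\end{proof}

\section{Constructing Cycles}\label{sec:cycles}

The rest of the paper is independent of Sections \ref{sec:bounds} and \ref{sec:gaps}, and we reuse their letters.

Cycles of length two made of two-digit numbers are integer points on the threefold
\begin{equation}\label{eq:threefold}
x_1^2+y_1^2=x_2+by_2,\qquad x_2^2+y_2^2=x_1+by_1.
\end{equation}
The authors of \cite{LMSSW} found two rational lines through each such point, and used them to obtain arithmetic progressions of bases. We also use lines on this threefold. We index them by the points of the cone
\begin{equation}\label{eq:cone}
r^2=3s^2+u^2+v^2,
\end{equation}
which will allow us to count them. For an integer point $\theta=(r,s,u,v)$ of the cone, we always write
\[q=r^2+s^2,\qquad t=2r-u.\]
Equation \eqref{eq:cone} gives
\begin{equation}\label{eq:3q}
3q=t(2r+u)-v^2=4rt-t^2-v^2.
\end{equation}

\begin{definition}
An integer point $\theta$ of the cone is admissible if $r,u$ are odd, $s,v$ are even, $\gcd(rt,q)=1$, and
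\begin{equation}\label{eq:size}
0<s\le r/100,\qquad |u|\le r/100,\qquad v>0.
\end{equation}
\end{definition}

For such a point $q$ is odd, $\gcd(r,s)=1$, and the condition $q\mid tb+v$ describes one residue class of bases modulo $q$.

\begin{lemma}\label{lem:cycle}
Let $b\ge2$. Every admissible $\theta$ with $q\mid tb+v$ gives a cycle of length two in base $b$. Different points $\theta$ give different cycles.
\end{lemma}

\begin{proof}
Put $\beta=1+ib$, $\gamma=r+is$ and $\delta=u+iv$, and define
\[w_1=\frac{\gamma\beta+\delta\bar\beta}{2\bar\gamma},\qquad w_2=\frac{\bar\gamma\beta+\delta\bar\beta}{2\gamma},\qquad \kappa=2r\beta+\delta\bar\beta=(2r+u+vb)+i(tb+v).\]
Write $w_j=x_j+iy_j$.

\emph{The $x_j$ and $y_j$ are integers.} By \eqref{eq:3q}, $t(2r+u+vb)=3q+v(tb+v)$. Since $t$ is prime to $q$, it follows that $q=\gamma\bar\gamma$ divides $\kappa$. The numerator of $w_1$ is $\kappa-\bar\gamma\beta$, so it is divisible by $\bar\gamma$. It is also divisible by $2$, because $\gamma\equiv\delta$ and $\beta\equiv\bar\beta$ modulo $2$. As $q$ is odd, $w_1\in\Z[i]$. The same argument applies to $w_2$.

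\emph{They are digits.} By \eqref{eq:cone} and \eqref{eq:size}, $0.999r\le v\le r$. Hence $\gamma/\bar\gamma$ and $\bar\gamma/\gamma$ are within $0.02$ of $1$, while $\delta/\bar\gamma$ and $\delta/\gamma$ are within $0.03$ of $i$. So $2w_j$ is within $0.05(b+1)$ of $\beta+i\bar\beta=(b+1)(1+i)$, and $0<x_j,y_j<b$.

\emph{They satisfy \eqref{eq:threefold}.} Since $q+|\delta|^2=2(r^2-s^2)=2\re(\bar\gamma^2)$, we have
\[4q|w_1|^2=2\re(\bar\gamma^2)|\beta|^2+2\re(\bar\gamma\delta\bar\beta^2)=4q\re(w_2\bar\beta)=4q(x_2+by_2).\]
Exchanging $\gamma$ and $\bar\gamma$ gives the other equation. Thus $H$ interchanges $x_1+by_1$ and $x_2+by_2$.

\emph{The cycle has length two and determines $\theta$.} We have $2w_1+\beta=\kappa/\bar\gamma$ and $2w_2+\beta=\kappa/\gamma$, with $\kappa\ne0$. The ratio of these numbers is $\gamma/\bar\gamma$, which has positive imaginary part. So $w_1\ne w_2$, and the cycle determines which of its members comes from $w_1$. It therefore determines $\gamma/\bar\gamma$, then $\gamma$ (as $r>0$ and $\gcd(r,s)=1$), and finally $\delta$.
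\end{proof}

The inequalities \eqref{eq:size} are stronger than necessary. For example, the point $(11,2,3,10)$ violates them, but with $b=85$ the formulas still give the cycle $1921\to3085\to1921$.

Since $0<v<q$, none of our residue classes contains $0$. So no finite list of them covers all large bases, and we must use many at once.

\section{Counting the Exceptional Bases}\label{sec:main}

In this section we prove Theorem \ref{thm:cycles}. The moduli $q$ share small prime factors, so the classes are not independent. As in \cite{FFKPY}, we split each modulus into a part made of small primes and a part made of large primes, and we condition on the base modulo the small primes. We then apply Bonferroni's inequality to the large parts.

For $\mathbf a=(a_1,a_2,a_3,a_4)$, put $\xi=a_1+a_2\sqrt{-3}$ and $\eta=a_3+a_4\sqrt{-3}$. Define a point $\theta(\mathbf a)$ of the cone by
\begin{equation}\label{eq:param}
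r+v=\xi\bar\xi,\qquad r-v=\eta\bar\eta,\qquad u+s\sqrt{-3}=\xi\bar\eta.
\end{equation}
Thus $u=a_1a_3+3a_2a_4$ and $s=a_2a_3-a_1a_4$. If $\mathbf a\equiv(1,0,1,0)\pmod2$, then $r,u$ are odd integers and $s,v$ are even integers. Fix a small box $\mathcal B\subset\mathbb R^4$ centred at $(1,1,10^{-3},0)$ on which $1\le r\le3$ and \eqref{eq:size} holds.

Let $A$ be a large absolute integer, to be chosen in Lemma \ref{lem:mean}, and put $B=4A+5$. Let $z$ be large, and let $L$ be an integer with $2\le L\le\log z$. The numbers $T=2^jz^A$ with $0\le j<L$ are called \emph{scales}.

\begin{definition}
Let $\Theta$ be the set of admissible points $\theta(\mathbf a)$ for which $\mathbf a\equiv(1,0,1,0)\pmod2$, $\mathbf a\in T\mathcal B$ for some scale $T$, and
\[q=mn,\qquad m\le\sqrt z\text{ is squarefree},\qquad n\text{ has no prime factor}\le z.\]
\end{definition}

At scale $T$ we have $T^2\le r\le3T^2$, so different scales give different points. Also $T^4\le q\le10T^4\le z^B$. Hence $n\ge T^4/\sqrt z\ge r$, and $n$ has at most $B$ prime factors. Prime factors are counted with multiplicity.

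\subsection{Some Lemmas}

The first lemma says that the classes are spread out modulo large divisors. The second says that many of them survive the conditioning on small primes. Both are proved after the theorem.

\begin{lemma}\label{lem:spacing}
Let $d$ be a positive odd integer with at most $B$ prime factors, and let $c\in\Z$. The number of admissible $\theta$ with $r\le R$, $d\mid q$ and $d\mid tc+v$ is $O(1+R^2/d^2)$.
\end{lemma}

\begin{lemma}\label{lem:mean}
For $b\in\Z$, let $h(b)$ be the number of primes $p\le z$ dividing $b^2+1$, and let
\[W(b)=\sum_{\theta\in\Theta,\ m\mid tb+v}\frac1n.\]
If $A$ is large enough, then $W(b)\ll L$ for all $b$, and $W(b)\gg L/\log L$ whenever $h(b)\le L$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:cycles}}

Give each $\theta\in\Theta$ the \emph{label} $e=(n,c)$, where $c$ is the class modulo $n$ with $n\mid tc+v$. By Lemma \ref{lem:spacing} with $d=R=n$, each label belongs to $O(1)$ points. Put
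\[E_e=\{b\in\Z:\ q\mid tb+v\text{ for some $\theta\in\Theta$ with label }e\}.\]
There are $z^{O(1)}$ labels, and each $E_e$ is periodic with period $z^{O(1)}$. Let $N(b)$ be the number of labels $e$ with $b\in E_e$. By Lemma \ref{lem:cycle}, a base $b\ge2$ has at least $N(b)$ cycles of length two.

\begin{claim}\label{cl:sums}
Let $d>1$ have at most $B$ prime factors, all greater than $z$. Let $c_0\in\Z$, and let $p>z$ be prime. Then, summing over labels,
\[\sum_{\substack{(n,c):\ d\mid n,\ n\ne d\\ c\equiv c_0\ (\mathrm{mod}\ d)}}\frac dn\ll Lz^{-1/2},\qquad\qquad\sum_{(n,c):\ p\mid n}\frac1n\ll z^{-1/3}.\]
\end{claim}

\begin{proof}
By Lemma \ref{lem:spacing}, scale $T$ contributes $O(1+T^4/d^2)$ terms to the first sum. Each is at most $\min(1/z,\,d\sqrt z/T^4)$. So the scale contributes $O(1/z+\sqrt z/d)=O(z^{-1/2})$.

Each value of $q$ comes from $O(q^\varepsilon)$ points, since $r^2+s^2=q$ and $u^2+v^2=r^2-3s^2$. So the second sum is $\ll\sqrt z\sum_{q\le z^B,\,p\mid q}q^{\varepsilon-1}\ll z^{1/2+B\varepsilon}/p$. Take $\varepsilon=1/(6B)$.
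\end{proof}

Choose $b$ uniformly at random modulo a common multiple of all the periods and of $P=\prod_{p\le z}p$. Until further notice we condition on $b$ modulo $P$. This fixes $h(b)$ and $W(b)$. Each event $E_e$ becomes either empty or the event $b\equiv c\pmod n$, of probability $1/n$. In the second case we call $e$ \emph{active}. Put
\[\lambda=\sum_{e\text{ active}}\frac1n,\qquad\text{so that }\lambda\asymp W(b).\]
By Lemma \ref{lem:mean}, there is an even absolute constant $C_0$ such that $K=C_0L$ always satisfies $\lambda\le K/4$.

\begin{claim}\label{cl:moments}
There is an absolute constant $C$ such that, for $0\le j\le K$,
\[\E\binom Nj=\frac{\lambda^j}{j!}+O\big(K^{CK}z^{-1/3}\big).\]
\end{claim}

\begin{proof}
We may assume $j\ge2$. The left side is the sum of $\Prob(\bigcap_{e\in I}E_e)$ over all sets $I$ of $j$ active labels.

If the moduli $n$ in $I$ are pairwise coprime, this probability is $\prod_{e\in I}1/n$. By Claim \ref{cl:sums}, the sum of $1/(n_1n_2)$ over ordered pairs of active labels with $\gcd(n_1,n_2)>1$, equal labels included, is $O(\lambda z^{-1/3})$. Comparing with the expansion of $\lambda^j$, we see that these sets $I$ contribute $\lambda^j/j!+O(K^jz^{-1/3})$.

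Consider the other sets $I$. Different labels with the same modulus give disjoint events. So we may assume that $I$ contains labels $e_1,e_2$ with $n_1<n_2$ and $d=\gcd(n_1,n_2)>1$. Then $d\ne n_2$. The probability of $E_{e_1}\cap E_{e_2}$ is $d/(n_1n_2)$ if $c_1\equiv c_2\pmod d$, and is $0$ otherwise. As $n_1$ has at most $2^B$ divisors, Claim \ref{cl:sums} shows that these probabilities sum to $O(\lambda Lz^{-1/2})=O(z^{-1/3})$.

Now add the remaining labels of $I$ one at a time. A nonempty intersection of at most $K$ active events is a class $c_0$ modulo an integer $D$ with at most $BK$ prime factors. Given this class, an active event with label $(n,c)$ has probability $d/n$ if $c\equiv c_0\pmod d$, and $0$ otherwise, where $d=\gcd(n,D)$. There are at most $(BK+1)^B$ possible values of $d$. The labels with $d=1$ contribute at most $\lambda$. Each $d>1$ contributes $O(1)$, since at most one contributing label has $n=d$ and Claim \ref{cl:sums} covers the rest. So each added label multiplies the total by at most $K^{O(1)}$, which proves the claim.
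\end{proof}

Define
\[F(b)=\sum_{j=0}^K\Big(-\frac12\Big)^j\binom{N(b)}j.\]
Since $K$ is even, Taylor's theorem for $(1-x)^{N(b)}$ at $x=1/2$ gives $F(b)\ge2^{-N(b)}$. Take $L$ large and $z=K^{(3C+6)K}$, which is consistent with $L\le\log z$. By Claim \ref{cl:moments} and the bound $\lambda\le K/4$,
\[\E F\le e^{-\lambda/2}+\frac{(\lambda/2)^{K+1}}{(K+1)!}+O(K^{-K})\le e^{-\lambda/2}+O(e^{-K}).\]

We now remove the conditioning. The events $p\mid b^2+1$ are independent and have probabilities at most $2/p$. Since $\log\log z\ll\log L$,
\[\Prob\big(h(b)>L\big)\le\frac1{L!}\Big(\sum_{p\le z}\frac2p\Big)^L\le e^{-L}.\]
When $h(b)\le L$, Lemma \ref{lem:mean} gives $\lambda\gg L/\log L$. So the mean value of $F$ is $O(e^{-c_1L/\log L})$, for an absolute constant $c_1>0$.

The function $F$ is a linear combination, with coefficients of size at most $1$, of $z^{O(K)}$ indicator functions, each of period $z^{O(K)}$. Therefore
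\[\sum_{1\le b\le X}2^{-N(b)}\le\sum_{1\le b\le X}F(b)\ll Xe^{-c_1L/\log L}+\exp\big(O(L^2\log L)\big).\]
Choose $L=\lfloor c_2(\log X/\log\log X)^{1/2}\rfloor$, with $c_2>0$ so small that the last term is at most $\sqrt X$. It follows that only $O(Xe^{-c_1L/(2\log L)})$ integers $b\le X$ have $N(b)\le c_1L/(2\log L)$. Since $L/\log L\asymp\Lambda$, this proves the theorem. \qed

\subsection*{Proof of Lemma \ref{lem:spacing}}

For the points being counted, $r$ and $t$ are units modulo $d$. By \eqref{eq:3q}, we have modulo $d$
\begin{equation}\label{eq:class}
v\equiv-ct,\qquad 4r\equiv(1+c^2)t,\qquad u\equiv2r-t,\qquad s\equiv\iota r,
\end{equation}
where $\iota$ is one of at most $2^B$ square roots of $-1$. Fix $\iota$, and let $\theta\ne\theta'$ be two of the points with this value of $\iota$. By \eqref{eq:class}, $\theta'\equiv k\theta\pmod d$ for some integer $k$ prime to $d$.

Put $\langle\theta,\theta'\rangle=rr'-3ss'-uu'-vv'$. Both points lie on the cone, so
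\[-2k\langle\theta,\theta'\rangle=\langle\theta'-k\theta,\theta'-k\theta\rangle\equiv0\pmod{d^2}.\]
Hence $d^2\mid\langle\theta,\theta'\rangle$. The vectors $\mathbf x=(\sqrt3s,u,v)/r$ and $\mathbf x'=(\sqrt3s',u',v')/r'$ lie on the unit sphere. They are distinct, because $\theta$ and $\theta'$ are primitive and $r,r'>0$. Since $\langle\theta,\theta'\rangle=\frac12rr'|\mathbf x-\mathbf x'|^2$, we get $|\mathbf x-\mathbf x'|\ge d/R$. The sphere has room for only $O(1+R^2/d^2)$ points with this separation. \qed

\subsection*{Proof of Lemma \ref{lem:mean}}

\textbf{1. Passing to vectors.} An admissible point comes from at most six vectors $\mathbf a\equiv(1,0,1,0)\pmod2$. Indeed, \eqref{eq:param} determines $\xi/\eta$. Also $\xi$ and $\eta$ are coprime in the Eisenstein integers, since the norm of a common divisor is odd and divides both $2r$ and $2s$. So $(\xi,\eta)$ is determined up to a unit. We may therefore count vectors $\mathbf a$ in place of points $\theta$.

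\medskip\noindent
\textbf{2. Local densities.} Let $p\ge5$. Modulo $p$, each nonzero point of the cone has $p\pm1$ preimages $\mathbf a$, and the zero point has at most $2p^2$. To see this, note that \eqref{eq:param} writes the singular matrix
\[\begin{pmatrix}r+v&u+s\sqrt{-3}\\ u-s\sqrt{-3}&r-v\end{pmatrix}\]
as a column times a row. If $-3$ is a square modulo $p$, the column and the row are arbitrary vectors over $\mathbb F_p$, and a matrix of rank one has $p-1$ factorizations. Otherwise they are conjugate vectors over $\mathbb F_{p^2}$, and a Hermitian matrix of rank one has $p+1$ factorizations.

For odd $p$, let $\rho(p)$ be the proportion of vectors $\mathbf a$ modulo $p$ with $p\mid q$. The vector $(1,0,1,0)$ shows that $\rho(p)<1$. The cone has $O(p)$ points with $r\equiv s\equiv0$. It has $2(p-1)^2$ further points with $q\equiv0$ if $p\equiv1\pmod4$, and none if $p\equiv3\pmod4$. So $\rho(p)=2/p+O(p^{-2})$ in the first case and $\rho(p)=O(p^{-2})$ in the second. By Mertens' theorem for progressions,
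\begin{equation}\label{eq:dim}
\prod_{w<p\le w'}(1-\rho(p))^{-1}\asymp\frac{\log w'}{\log w}\qquad(2\le w\le w').
\end{equation}

Next let $g(p)$ be the proportion of vectors $\mathbf a$ modulo $p^2$ such that
\begin{equation}\label{eq:local}
p\,\|\,q,\qquad p\nmid rt,\qquad p\mid tb+v.
\end{equation}
Call $p$ \emph{good} if $p\equiv1\pmod4$ and $p\nmid b^2+1$. By \eqref{eq:class} with $d=p$ and $c=b$, we have $g(p)=0$ unless $p$ is good. For good $p$, the formulas \eqref{eq:class} give $2(p-1)$ points modulo $p$ with $t\not\equiv0$, and they all lie on the cone.

At a preimage of such a point, the gradient of $q$ with respect to $\mathbf a$ is nonzero modulo $p$. Indeed, exactly one factor of $q\equiv(r+\iota s)(r-\iota s)$ vanishes there, and for either choice of $\iota$ the quadratic form
\[2(r+\iota s)=(a_1^2-2\iota a_1a_4+3a_4^2)+(a_3^2+2\iota a_2a_3+3a_2^2)\]
is nondegenerate, because each bracket has discriminant $-16$. So a proportion $1-1/p$ of the lifts modulo $p^2$ have $p\,\|\,q$. For good $p$ we conclude that
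\[g(p)=\frac{2(p-1)^2(p\pm1)}{p^5}=\frac2{p^2}+O(p^{-3}),\qquad g(p)\ge p^{-2}.\]
Extend $\rho$ and $g$ multiplicatively to odd squarefree integers.

\medskip\noindent
\textbf{3. The sieve.} Fix a scale $T$ and a squarefree $m\le\sqrt z$ composed of good primes. Consider the vectors $\mathbf a\in T\mathcal B$ that are congruent to $(1,0,1,0)$ modulo $2$ and satisfy \eqref{eq:local} for every $p\mid m$. Let $d$ be squarefree and prime to $2m$, with $2m^2d\le T$. Counting lattice points in each class modulo $2m^2d$, we find that the number of these vectors with $d\mid q$ is
\[V\rho(d)+O(m^2dT^3),\qquad\text{where }V=\tfrac1{16}\operatorname{vol}(\mathcal B)\,g(m)T^4\gg T^4/z.\]
Remove the vectors for which $q$ has a prime factor $p\le z$ with $p\nmid2m$. In view of \eqref{eq:dim}, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} supplies an absolute constant $s_0$ with the following property. Up to the sum of the above errors over $d\le z^{s_0}$, the number of vectors that remain is between $\frac12$ and $2$ times $V\prod_{p\le z,\,p\nmid2m}(1-\rho(p))$. The errors sum to $O(z^{2s_0+1}T^3)$, which is negligible if $A\ge2s_0+3$. So the number that remain is
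\[\asymp\frac{T^4g(m)}{\log z}\prod_{p\mid m}(1-\rho(p))^{-1}.\]
Each of them has weight $1/n=m/q\asymp m/T^4$. Summing over $m$ and over the $L$ scales, the total weight is
\begin{equation}\label{eq:total}
\asymp\frac L{\log z}\sum_{m\le\sqrt z}f(m).
\end{equation}
Here $f$ is multiplicative, is supported on squarefree products of good primes, and satisfies $f(p)=pg(p)/(1-\rho(p))=2/p+O(p^{-2})$ at good primes.

The sum in \eqref{eq:total} is at most $\prod_{p\le z}(1+f(p))\ll\log z$. For a lower bound, let $y=z^{\epsilon_0}$ and $\Pi=\prod_{p\le y}(1+f(p))$. Summing over the integers $m$ composed of primes up to $y$, we have
\[\sum f(m)\log m\le\Pi\sum_{p\le y}f(p)\log p\ll\epsilon_0\,\Pi\log z.\]
If $\epsilon_0$ is a small absolute constant, it follows that the terms with $m\le\sqrt z$ contribute at least $\Pi/2$ to $\sum f(m)=\Pi$. The product of $1+2/p$ over any $L$ or fewer primes $p\equiv1\pmod4$ is $O(\log L)$. So $\Pi\gg\log z/\log L$ when $h(b)\le L$. Thus \eqref{eq:total} satisfies both bounds in the lemma.

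\medskip\noindent
\textbf{4. Large common factors.} The vectors counted in Step 3 satisfy all the conditions in the definition of $W(b)$, except that $\gcd(rt,q)$ may have a prime factor $p>z$. We show that such vectors have negligible weight.

Fix a scale and put $R=3T^2$. By \eqref{eq:3q}, either $p$ divides both $r$ and $s$, or $p$ divides both $t$ and $v$. These four numbers are positive and $O(R)$, so in either case there are $O(R^2/p^2)$ choices for the pair. The identities
\[u^2+v^2=r^2-3s^2,\qquad (3r-2t)^2+(3s)^2=t^2-3v^2\]
show that the pair determines $\theta$ up to $O(R^\varepsilon)$ choices. By \eqref{eq:param}, $\theta$ in turn determines $\mathbf a$ up to $O(R^\varepsilon)$ choices. Summing over $p>z$ gives $O(R^{2+2\varepsilon}/z)$ vectors, each of weight $O(\sqrt z/R^2)$. Since $R\le z^B$, for small $\varepsilon$ their total weight over all scales is $O(Lz^{-1/3})$. This is negligible compared with $L/\log L$, and the lemma follows. \qed

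\begin{thebibliography}{9}

\bibitem{FFKPY} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance and G. Yu, Sieving by large integers and covering systems of congruences, \emph{J. Amer. Math. Soc.} {\bf 20} (2007), 495--517.

\bibitem{Gil} J. Gilmer, On the density of happy numbers, \emph{Integers} {\bf 13} (2013), A48; arXiv:1110.3836.

\bibitem{Guy} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{HS} K. Hargreaves and S. Siksek, Cycles and fixed points of happy functions, \emph{J. Comb. Number Theory} {\bf 2} (2010), no.~3, 65--77.

\bibitem{HP} H. Hasse and G. Prichett, A conjecture on digital cycles, \emph{J. Reine Angew. Math.} {\bf 298} (1978), 8--15.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{LMSSW} D. Lorenzini, M. Melistas, A. Suresh, M. Suwama and H. Wang, Integer dynamics, arXiv:2105.14361.

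\bibitem{Sub} P. K. Subramanian, On bases and cycles, \emph{Math. Mag.} {\bf 41} (1968), 117--123.

\bibitem{Vau} R. C. Vaughan, On a problem of Erd\H os, Straus and Schinzel, \emph{Mathematika} {\bf 17} (1970), 193--198.

\end{thebibliography}

\end{document}
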